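\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\begin{center}
{\large Complex dilations and the nonexistence of fully localized rogue waves\\
for the nonlinear Schr\"odinger equation in $d+1$ dimensions, $d\ge2$}
\vskip 10pt
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Peregrine solution of the focusing nonlinear Schr\"odinger (NLS) equation in $1+1$ dimensions is the standard model of a rogue wave (RW): it tends to an unstable plane wave in every direction of space-time. We prove that it has no counterpart in $d+1$ dimensions, $d\ge2$, for the elliptic NLS equation with any real analytic nonlinearity. More precisely, consider a solution with bounded derivatives on an unstable background. If its intensity perturbation and its gradient decay in space-time like a power greater than $d/2$, the decay exponent of linear radiation, then it coincides with the background. No smallness, symmetry or integrability is assumed. The proof continues the solution analytically in the dilation parameter and shows that its Fourier modes decay faster than the dispersion relation permits. For the hyperbolic NLS equations we obtain the same conclusion for powers at least $(d+1)/2$.
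\end{abstract}

\section{Introduction}

Rogue waves (RWs) are high, short-lived peaks which grow out of a regular wave train and then fall back into it. Their usual prototype is the Peregrine solution \cite{Per}
\begin{equation}\label{per}
u=1-\frac{4(1+it)}{1+x^2+t^2}
\end{equation}
of the focusing nonlinear Schr\"odinger (NLS) equation $iu_t+u_{xx}+\frac12(|u|^2-1)u=0$. It is localized in both space and time, and it emits no radiation. In the words of \cite{AAT}, such waves ``appear from nowhere and disappear without a trace''. It is the first member of a hierarchy of rational solutions with the same property \cite{OY0}, and it has been observed in optical fibers \cite{Kib} and in water tanks \cite{Cha}. Peregrine-like waveforms have also been computed numerically for non-integrable equations in $1+1$ dimensions \cite{WKW}.

Optical beams, condensates and the sea surface have more than one space dimension. It is therefore natural to ask whether a multidimensional NLS equation has a RW localized in \emph{all} space variables and in time. The solutions found so far lack one of these features. The fundamental RWs of the Davey--Stewartson equations on a constant background are line waves \cite{OY1,OY2}, and the doubly localized waves of \cite{RFH} and \cite{Guo} live on dark solitons and on the zero background, respectively. In the elliptic and hyperbolic NLS equations the line wave \eqref{per} has been found to be transversally unstable \cite{KS,AC}, and approximate descriptions are available in the quasi one-dimensional regime \cite{CS}. Solutions localized in space and time have been constructed for semilinear wave equations with variable coefficients \cite{Hen}. The lack of an analytic description of RWs in $3+1$ dimensions is noted in \cite{CDW}. As far as we know, neither existence nor nonexistence has been proved, even for the cubic NLS equation in $2+1$ dimensions.

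Here we show that the answer is negative. For the elliptic NLS equation with any analytic nonlinearity and $d\ge2$, a solution which approaches an unstable plane wave at an algebraic rate faster than that of linear radiation is that plane wave. The precise statement is in Section~\ref{sec:sum}.

The mechanism is the following. With the normalization of Section~\ref{sec:pre}, a linear mode of wave vector $k$ decays at most at the rate $|k|\sqrt{1-|k|^2}$, which is less than $|k|$. After the complex dilation $x\to e^{\pm i\pi/4}x$, the decay rate is greater than $\Re(e^{\mp i\pi/4}|k|)$. We prove that a solution without radiation can be continued to these two angles (Sections~\ref{sec:dec} and~\ref{sec:an}). The maximum principle between the two angles then shows that its real Fourier modes decay like $e^{-|k|t}$. For $d\ge2$ the nonlinearity is too weak to sustain such a decay, and the perturbation vanishes (Section~\ref{sec:damp}). The hyperbolic equations are much easier and are treated in Section~\ref{sec:hyp}.

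Several tools come from other problems. Complex dilations were introduced in spectral theory in \cite{AgC}, and they were combined with the maximum principle in \cite{Sim,Bal} to exclude positive eigenvalues of linear Schr\"odinger operators. Section~\ref{sec:dec} adapts Agmon's bootstrap \cite{Agm} to a convolution equation of the kind used for travelling waves in \cite{Gra}. Powers of a dilation generator were used to prove analyticity for dispersive equations in \cite{BHK}. Section~\ref{sec:step2} uses the parameter trick, see \cite{Ang}. The exponential weights of Section~\ref{sec:damp} go back to \cite{FT}, and Section~\ref{sec:hyp} is a space-time version of the argument of \cite{GS} for travelling waves.

\section{Preliminaries}\label{sec:pre}

We consider
\begin{equation}\label{nls}
iu_t+\Delta u+f(|u|^2)u=0,\qquad X=(x,t)\in\RR^d\times\RR,\quad d\ge2,
\end{equation}
where $f:[0,\infty)\to\RR$ is real analytic. A plane wave of intensity $s_0>0$ is modulationally unstable when $f'(s_0)>0$. Using a Galilean transformation, a time-dependent phase and a rescaling, we may assume that this plane wave is $u=1$ and that
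\begin{equation}\label{norm}
f(1)=0,\qquad f'(1)=\tfrac12 .
\end{equation}

The operators $\nabla,\dv,\Delta$ act in $x$, while $\partial$ is the gradient in all $d+1$ variables and $D=-i\partial$. We write $\hat g(\zeta)$, $\zeta=(k,\omega)$, for the Fourier transform in $X$, and $\tilde g(k,t)$ for the Fourier transform in $x$. We put $\jb X=(1+|X|^2)^{1/2}$ and $L^2_s=\jb X^{-s}L^2(\RR^{d+1})$. The dot product is bilinear. We fix a smooth function $\chi$, equal to $0$ for $|X|\le1$ and to $1$ for $|X|\ge2$, and set $\chi_R(X)=\chi(X/R)$.

For $u=1+v_1+iv_2$, the linear part of \eqref{nls} is $L_1(v_1,v_2)$, where
$$
L_\mu(v_1,v_2)=\big((1+\mu\Delta)v_1-\partial_tv_2,\ \partial_tv_1+\mu\Delta v_2\big).
$$
The parameter $\mu\in\CC$ will account for dilations. The inverse of the symbol is
\begin{equation}\label{inv}
L_\mu(\zeta)^{-1}=\frac1{p_\mu}\begin{pmatrix}\mu|k|^2&-i\omega\\ i\omega&\mu|k|^2-1\end{pmatrix},
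\end{equation}
where
\begin{equation}\label{fact}
p_\mu=\omega^2+\mu|k|^2-\mu^2|k|^4=(h-\mu|k|^2)(\mu|k|^2+h-1)
\end{equation}
and $h=h(\omega)=\frac12(1+\sqrt{1+4\omega^2})\ge1$. We write $L=L_1$ and $p=p_1$. The real zeros of $p$ are the origin and the hypersurface $|k|^2=h(\omega)$, which carries the radiation.

Where $u\ne0$, we write $u=\sqrt{1+2\eta}\,e^{i\varphi}$, $W=(\eta,\varphi)$ and $g=\nabla\eta/(1+2\eta)$. Then \eqref{nls} becomes $\cE_1(W)=0$, with
\begin{equation}\label{hyd}
\cE_\mu(W)=\begin{pmatrix}-\varphi_t+\mu(\dv g+g\cdot g-\nabla\varphi\cdot\nabla\varphi)+f(1+2\eta)\\ \eta_t+\mu\dv\big((1+2\eta)\nabla\varphi\big)\end{pmatrix}.
\end{equation}
This expression makes sense for complex $W$ with small $\eta$. If $\cE_\mu(W)=0$ and $z$ is real, then $W(e^zx,t)$ solves the same system with $\mu$ replaced by $\mu e^{-2z}$. By \eqref{norm},
\begin{equation}\label{quad}
\cE_\mu(W)=L_\mu W-\big(Q_0(U)+\dv Q_1(U),\ \dv Q_2(U)\big),\qquad U=(\eta,\nabla\eta,\nabla\varphi),
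\end{equation}
where $Q=(Q_0,Q_1,Q_2)$ is holomorphic for small $\eta$ and vanishes to second order at $U=0$. The conservation of mass,
\begin{equation}\label{mass}
\eta_t+\dv j=0,\qquad \eta=\tfrac12(|u|^2-1),\quad j=\Im(\bar u\nabla u),
\end{equation}
holds everywhere, including at the zeros of $u$.

We use two inequalities of Hardy. The first is
\begin{equation}\label{h1}
\int_a^\infty r^{2s}|g|^2dr\le\frac{1}{(s+\frac12)^{2}}\int_a^\infty r^{2s+2}|g'|^2dr,
\end{equation}
for $s>-\frac12$, $a\ge0$ and $g(\infty)=0$. The second, valid because $d+1\ge3$, is
\begin{equation}\label{h2}
\big\|\,g/|X|\,\big\|_{L^2(\RR^{d+1})}\le C\|\partial g\|_{L^2(\RR^{d+1})}.
\end{equation}
It holds, together with the Sobolev inequality, on the completion $\dot H^1$ of $C_c^\infty$ in the norm $\|\partial g\|_{L^2}$.

\section{The problem of fully localized rogue waves}\label{sec:pb}

We call a solution $u$ of \eqref{nls} on $\RR^{d+1}$ \textbf{fully localized} if it is smooth, all its derivatives are bounded, and
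\begin{equation}\label{loc}
\big||u|^2-1\big|+|\nabla u|\le C\jb X^{-\gamma}\qquad\text{for some }\gamma>d/2 .
\end{equation}
A \textbf{fully localized RW} is a nonconstant solution of this kind.

\begin{remark}
Linear radiation decays like $|t|^{-d/2}$ and keeps an $L^2$ norm of order one. Condition \eqref{loc} excludes it: the left side tends to zero in $L^2(\RR^d)$ as $t\to\pm\infty$. The Peregrine solution \eqref{per} satisfies \eqref{loc} with $\gamma=2$.
\end{remark}

If a function has bounded derivatives and is $O(\jb X^{-\gamma})$, interpolation on unit balls shows that all its derivatives are $O(\jb X^{-\gamma'})$ for every $\gamma'<\gamma$. In particular, the bound $|u-1|\le C\jb X^{-\gamma}$, $\gamma>d/2$, implies \eqref{loc} with a slightly smaller exponent.

From here to the end of Section~\ref{sec:damp}, $u$ is a fully localized solution. After decreasing $\gamma$, all derivatives of $\eta$ and of $\nabla u$ are $O(\jb X^{-\gamma})$, and still $\gamma>d/2\ge1$.

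The exterior of a large ball in $\RR^{d+1}$ is simply connected, so the phase $\varphi$ is defined there. We extend it to a smooth real function on $\RR^{d+1}$. Outside a ball we have $\nabla\varphi=j/|u|^2$, and $\varphi_t$ is given by \eqref{hyd}. Hence
\begin{equation}\label{point}
\Theta=(\eta,\partial\varphi)\quad\text{and all its derivatives are } O(\jb X^{-\gamma}).
\end{equation}
Since $\gamma>1$, the phase has a limit at infinity. Multiplying $u$ by a constant of modulus one, we assume that this limit is zero. Our aim is to prove that $u\equiv1$.

\section{Decay at space-time infinity}\label{sec:dec}

Put $q_1=(1+\Delta)\eta-\varphi_t$ and $q_2=\nabla\varphi-j$. By \eqref{mass}, $LW=(q_1,\dv q_2)$ on all of $\RR^{d+1}$. Then \eqref{inv} gives
\begin{equation}\label{conv}
p(D)\Theta=M(D)q,\qquad q=(q_1,q_2),
\end{equation}
where $M$ is a polynomial matrix with $M(\zeta)=O(|\zeta|^2)$ at the origin. By \eqref{quad}, outside a ball $q$ is a smooth function of $\Theta$ and its derivatives of order at most two, and this function vanishes to second order at zero.

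Let $\cH_s$ be the space of functions which belong to $L^2_s$ together with all their derivatives. By the Sobolev embedding, $\cH_s\cdot\cH_{s'}\subset\cH_{s+s'}$. Fix $\varkappa\in C_c^\infty(\{|\zeta|<\frac12\})$ equal to $1$ near the origin. The next lemma is a version of Agmon's division lemma \cite{Agm}.

\begin{lemma}\label{l:div}
Let $s_0,s>-\frac12$. If $w\in\cH_{s_0}$ and $p(D)w\in\cH_{s+1}$, then $(1-\varkappa(D))w\in\cH_s$.
\end{lemma}
\begin{proof}
First let $g\in L^2_{s_0}$ and $\partial_1g\in L^2_{s+1}$, and write $X=(X_1,X')$. On almost every line parallel to the $X_1$ axis, $\partial_1g$ is integrable, so $g$ has limits at both ends. These limits vanish because $s_0>-\frac12$. Applying \eqref{h1} on each half-line, with $r=\jb{X'}+|X_1|$, we get $\|g\|_{L^2_s}\le C\|\partial_1g\|_{L^2_{s+1}}$. After the Fourier transform this reads
\begin{equation}\label{flat}
\|G\|_{H^s}\le C\|y_1G\|_{H^{s+1}}\qquad\text{for }G=G(y)\in H^{s_0}.
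\end{equation}

Next, $w\in\cH_s$ if and only if $\jb\zeta^n\hat w\in H^s$ for all $n$. Decompose $(1-\varkappa)\hat w$ by a partition of unity made of lattice translates of one bump function with small support. Put $y_1=|k|-\sqrt{h(\omega)}$.

On the pieces which meet $\{|y_1|\le\frac14\}$ we have $|k|\ge\frac12$. There $y_1$ can be completed to a coordinate system such that the coordinate map and its inverse have uniformly bounded derivatives. Moreover $|p/y_1|\ge c>0$ by \eqref{fact}, and the derivatives of $p/y_1$ grow at most polynomially. On these pieces we use \eqref{flat}. On the others $|p|\ge c>0$, and we simply divide by $p$.

In both cases the $H^s$ norm of a piece is at most a fixed power of $\jb\zeta$ times a local $H^{s+1}$ norm of $p\hat w$. These local norms decay faster than every power of $\jb\zeta$, so the pieces can be summed with any polynomial weight.
\end{proof}

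\begin{lemma}\label{l:low}
Let $m(\zeta)$ be supported in $|\zeta|\le\frac12$, with $|\partial^\beta m|\le C_\beta|\zeta|^{-|\beta|}$ for all $\beta$. Then $m(D)$ maps $L^2_s$ into $\cH_s$ for $0\le s\le1$. If $\partial^\beta g\in L^2_{1+|\beta|}$ for $|\beta|\le n$, then $\partial^\beta m(D)g\in\cH_{1+|\beta|}$ for $|\beta|\le n$.
\end{lemma}
\begin{proof}
Multiplication by $m$ is bounded on $L^2$, and on $H^1$ by \eqref{h2}. Interpolation gives boundedness of $m(D)$ on $L^2_s$. A function in a weighted $L^2$ space with compactly supported Fourier transform has all its derivatives in the same space.

The hypothesis of the second statement means that $g$ stays in $L^2_1$ under every product of at most $n$ of the fields $\partial_l$, $X_i\partial_l$. The commutator of such a field with $m(D)$ is a multiplier of the same class. Hence $m(D)g$ has the same property.
\end{proof}

\begin{lemma}\label{l:con}
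The function $v=u-1$ satisfies $\partial^\beta v\in\cH_{|\beta|}$ for every $\beta$.
\end{lemma}
\begin{proof}
We first show, by induction on $|\beta|$, that
\begin{equation}\label{ind}
\partial^\beta\Theta\in\cH_{1+|\beta|}.
\end{equation}
Since $\gamma>d/2$, \eqref{point} gives $\Theta\in\cH_{s_0}$ for some $s_0\in(-\frac12,0)$. On $|\zeta|\le\frac12$ we have $p\ge\frac34|\zeta|^2$, so Lemma~\ref{l:low} applies to $m=\varkappa M/p$. Also $q\in\cH_{s_0+\gamma}\subset L^2$. By \eqref{conv}, $\varkappa(D)\Theta-m(D)q$ is a polynomial. It belongs to $L^2_{s_0}$, so it is zero.

If $\Theta\in\cH_s$ with $s\ge s_0$, then $q\in\cH_{s+\gamma}$ by \eqref{point}. Lemmas~\ref{l:div} and~\ref{l:low} give $\Theta\in\cH_{\min(s+\gamma-1,\,1)}$. As $\gamma>1$, finitely many repetitions prove \eqref{ind} for $\beta=0$.

Assume \eqref{ind} for $|\beta|<n$. Outside a ball, each term of $\partial^\beta q$ contains at least two factors which are derivatives of $\Theta$ (possibly of order zero), of total order at least $|\beta|$. Hence $\partial^\beta q\in\cH_{2+|\beta|}$ for $|\beta|<n$, and therefore $\partial^\beta q\in\cH_{1+|\beta|}$ for $|\beta|\le n$. By Lemma~\ref{l:low}, the derivatives of order $n$ of $\varkappa(D)\Theta$ lie in $\cH_{n+1}$.

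Suppose that all derivatives of order $n$ of $\Theta$ lie in $\cH_s$. This is true for $s=n$. Let $|\beta|=n$. The terms of $\partial^\beta q$ with a factor of order at least $n$ lie in $\cH_{s+\gamma}$, and the other terms lie in $\cH_{n+2}$. So Lemma~\ref{l:div} allows us to replace $s$ by $\min(s+\gamma-1,\,n+1)$. Finitely many repetitions prove \eqref{ind}.

Finally, $\partial\varphi\in L^2_1$ and $\varphi\to0$ at infinity, so \eqref{h1} along rays gives $\varphi\in L^2$. Thus $\partial^\beta\eta,\partial^\beta\varphi\in\cH_{|\beta|}$ for all $\beta$. The claim follows by the chain rule, since $v=\sqrt{1+2\eta}\,e^{i\varphi}-1$ outside a ball.
\end{proof}

\section{Analytic continuation in the dilation parameter}\label{sec:an}

We continue $u(e^zx,t)$ to complex $z$ in two steps. The first step is global in space-time and uses the absence of radiation. The second takes place outside a large ball and uses the fact that $p_\mu$ vanishes only at the origin when $\mu$ is not real.

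\subsection{Step 1. Small angles}

We regard $v$ as the pair $(v_1,v_2)$ of its real and imaginary parts. Then \eqref{nls} reads $Lv=N(v)$, where
$$
N=\big(v_1-(1+v_1)f(|u|^2),\ -v_2f(|u|^2)\big),\qquad |u|^2=(1+v_1)^2+v_2^2 .
$$
The map $N$ is real analytic on $\RR^2$ and vanishes to second order at $0$. By \eqref{mass}, $N_2(v)$ is the space-time divergence of
$$
J=-\big(v_1\nabla v_2-v_2\nabla v_1,\ \tfrac12(v_1^2+v_2^2)\big).
$$

For an integer $m>d+1$ define complex Banach spaces $Z^m\subset Y^m$ by
$$
\|g\|_{Y^m}=\|g\|_{L^2}+\|\jb X\partial g\|_{H^m},\qquad
\|g\|_{Z^m}=\|g\|_{Y^m}+\sum_i\|X_ig\|_{Y^m}.
$$
In Fourier variables,
\begin{equation}\label{Yn}
\|g\|_{Y^m}^2\simeq\int\jb\zeta^{2m}\big(\jb\zeta^2|\hat g|^2+|\zeta|^2|\partial\hat g|^2\big)\,d\zeta .
\end{equation}
The space $C_c^\infty$ is dense in $Y^m$. For $g\in Y^m$, the functions $g$, $X_ig$ and $\jb Xg$ have gradients in $H^m$. By the Sobolev inequalities they are bounded, and so they are multipliers of $H^m$. The Leibniz rule then gives
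\begin{equation}\label{prod}
\|g_1g_2\|_{Z^m}\le C\|g_1\|_{Y^m}\|g_2\|_{Y^m}.
\end{equation}

Fix $m=d+5$, let $S=x\cdot\nabla$, and put
$$
a_n=\frac{\|S^nv\|_{Y^m}}{n!},\qquad
b_n=\frac{\|S^nN(v)\|_{Z^m}+\|S^nJ\|_{Z^{m-1}}}{n!}.
$$
All these numbers are finite, by Lemma~\ref{l:con} and \eqref{prod}.

\begin{lemma}\label{l:lin}
There is a constant $C$ such that, for all $n\ge1$,
\begin{equation}\label{rec}
a_n\le \frac Cn\,b_n+\sum_{l<n}C^{\,n-l}b_l .
\end{equation}
\end{lemma}
\begin{proof}
We have $\widehat{Sg}=-(k\cdot\partial_k+d)\hat g$. Therefore, if $\hat v=B\hat g$ on an open set, then on that set
\begin{equation}\label{leib}
\frac{\widehat{S^nv}}{n!}=\sum_{l=0}^nB_{n-l}\,\frac{\widehat{S^lg}}{l!},
\end{equation}
where $B_l$ is the $l$-th Taylor coefficient of $z\mapsto B(e^{-z}k,\omega)$. Put $y=\log(|k|/\sqrt{h(\omega)})$. We estimate the integral \eqref{Yn} for $S^nv/n!$ over three regions.

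\emph{Region I: $|\zeta|\le\frac12$.} Take $g=(N_1,J)$, and let $B$ be the matrix obtained from \eqref{inv} and $\hat N_2=i\zeta\cdot\hat J$. For $z$ in a fixed small disc, $|p(e^{-z}k,\omega)|\ge c|\zeta|^2$. Cauchy's estimates give $|B_l|+|\zeta||\partial B_l|\le C^{l+1}/|\zeta|$. By \eqref{h2}, applied in $\zeta$, the $l$-th term of \eqref{leib} contributes at most $C^{n-l+1}\|S^lg\|_{L^2_1}/l!$. For $l<n$ this has the required form. For $l=n$ we use $\|Sg'\|_{L^2_1}\le C\|g'\|_{Z^{m-1}}$ with $g'=S^{n-1}g$, which gives $Cb_{n-1}$.

\emph{Region II: $|\zeta|>\frac12$ and $|y|>\frac12$.} Take $g=N$ and $B=L^{-1}$. For $z$ in a fixed small disc, both factors of $p(e^{-z}k,\omega)$ in \eqref{fact} have modulus at least $c(|k|^2+h)$. Since $|\omega|\le h$, we get $|B_l|+|\partial B_l|\le C^{l+1}\jb k^{-2}$. This settles the terms with $l<n$. For $l=n$ we use
$$
|\widehat{Sg'}|+|\partial\widehat{Sg'}|\le C\jb k\big(|\hat g'|+|\partial\hat g'|+|\partial^2\hat g'|\big),
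$$
and obtain $Cb_{n-1}$ again.

\emph{Region III: $|y|\le\frac12$.} Use the coordinates $(y,\theta,\omega)$, where $k=\sqrt h\,e^y\theta$ and $\theta\in S^{d-1}$. Then $k\cdot\partial_k=\partial_y$ and $\jb\zeta\simeq h$. The part of \eqref{Yn} over this region is equivalent to $\|\hat g\|_*^2$, where
$$
\|F\|_*^2=\int\Big(|F|^2+\frac{|\partial_yF|^2+|\partial_\theta F|^2}{h}+|\partial_\omega F|^2\Big)h^{2m+2+d/2}\,dy\,d\theta\,d\omega .
$$
Put $F=e^{dy}\hat v$ and $G=e^{dy}\hat N$. On these functions $S$ acts as $-\partial_y$. The equation becomes
$$
K:=yF=BG,\qquad B=yL^{-1}.
$$
Here $p=h(1-e^{2y})(he^{2y}+h-1)$. So $B$ is independent of $\theta$ and holomorphic in $y$ on a fixed neighbourhood of $[-\frac12,\frac12]$, where $|B|+|\partial_\omega B|\le C/h$.

Since $F$ is square integrable in $y$, the function $K$ vanishes at $y=0$. Hence
$$
\partial_y^nF(y)=\int_0^1s^n(\partial_y^{n+1}K)(sy)\,ds .
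$$
Minkowski's inequality gives $\|\partial^n_yF\|_*\le(n+\frac12)^{-1}\|\partial_y^{n+1}K\|_*$, and so
$$
\frac{\|\partial_y^nF\|_*}{n!}\le2\,\frac{\|\partial_y^{n+1}K\|_*}{(n+1)!}\le\sum_{l=0}^{n+1}C^{\,n+2-l}\,\frac{\|h^{-1}\partial_y^lG\|_*}{l!}.
$$
The term $l=0$ is bounded in terms of $b_0$. The field $h^{-1}\partial_y=h^{-1}k\cdot\partial_k$ has bounded coefficients with bounded gradient. So, for $l\ge1$,
$$
\frac{\|h^{-1}\partial_y^lG\|_*}{l!}\le C\,\frac{\|S^{l-1}N\|_{Z^m}}{l!}\le C\,\frac{b_{l-1}}l .
$$
Thus $b_n$ occurs only for $l=n+1$, with the factor $1/(n+1)$. Enlarging $C$, we obtain \eqref{rec}.
\end{proof}

\begin{lemma}\label{l:small}
The map $z\mapsto v(e^zx,t)$ extends to a holomorphic map $z\mapsto v_z$ from a disc around $0$ into $Y^m\times Y^m$.
\end{lemma}
\begin{proof}
Write $N(v)=\sum v_iv_l\Psi_{il}(v)$ with real analytic $\Psi_{il}$. By the chain rule, $w\mapsto\Psi_{il}(v+w)-\Psi_{il}(0)$ is a bounded map from a small complex ball of $Y^m\times Y^m$ into $Y^m$. It is holomorphic, since it is bounded and its values at each point $X$ are holomorphic. Let $J_z$ be $J$ with $\nabla$ replaced by $e^{-z}\nabla$. By \eqref{prod}, the map
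$$
(z,w)\mapsto\big(N(v+w),\,J_z(v+w)\big)
$$
is bounded and holomorphic near $(0,0)$, with components in $Z^m$ and $Z^{m-1}$. The $l$-linear term of its Taylor series therefore has norm at most $C^{l+1}$.

For $w=v(e^zx,t)-v$, this map gives $(N,J)(e^zx,t)$. Put $A_n=\sum_{l=1}^n\delta^la_l$ and compare the Taylor coefficients in $z$ up to order $n$. We find constants $c_1,C_1>0$, independent of $n$, such that
$$
\sum_{l=1}^n\delta^lb_l\le\sum_{l\ge1}C^{l+1}(\delta+A_n)^l\le C_1(\delta+A_n)\qquad\text{if }\ \delta+A_n\le c_1 .
$$

Now multiply \eqref{rec} for the index $l$ by $\delta^l$ and sum over $1\le l\le n$. Treat the terms $Cb_l/l$ with $l<n_0$ separately. For small $\delta$, and under the same condition,
$$
A_n\le C(n_0)\,\delta+C_1\Big(\frac C{n_0}+2C\delta\Big)(\delta+A_n).
$$
Choose $n_0$ large and $\delta_0$ small, so that the coefficient of $\delta+A_n$ is at most $\frac12$ for $\delta\le\delta_0$. Then $\delta+A_n\le c_1$ implies $A_n\le C_2\delta$, with $C_2$ independent of $n$.

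The quantity $A_n$ is continuous in $\delta$ and vanishes at $\delta=0$. So $A_n\le C_2\delta$ for all $n$, provided $\delta\le\delta_0$ and $(1+C_2)\delta<c_1$. Hence $v_z=\sum z^nS^nv/n!$ converges in a disc. For small real $z$ it equals $v(e^zx,t)$, by Taylor's formula in $L^2$.
\end{proof}

\subsection{Step 2. Continuation to the angle $\pi/4$}\label{sec:step2}

Let $r=d+4$ and $\Lambda=(\omega^2+|k|^2+|k|^4)^{1/2}$. Define complex Hilbert spaces of pairs $W=(\eta,\varphi)$, with $\varphi\in\dot H^1$, and $F=(F_1,F_2)$ by
\begin{align*}
\|W\|_{\cX}&=\big\|\jb\zeta^r\big(\jb k^2\hat\eta,\ \Lambda\hat\varphi\big)\big\|_{L^2},\\
\|F\|_{\cY}&=\big\|\jb\zeta^r\big(\hat F_1,\ \jb k^2\Lambda^{-1}\hat F_2\big)\big\|_{L^2}.
\end{align*}
We need four properties of these spaces.
\begin{enumerate}
\item The norm of $\cX$ is equivalent to the sum of the $H^r$ norms of $\eta$, $\nabla\eta$, $\nabla^2\eta$, $\varphi_t$, $\nabla\varphi$, $\nabla^2\varphi$. In particular $Y^m\times Y^m\subset\cX$.
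\item For $W\in\cX$, $\|\chi_RW\|_{\cX}\to0$ as $R\to\infty$. This follows from \eqref{h2}.
\item If $G_0,\nabla^2G_0,G,\nabla G\in H^r$, then $(0,\partial_tG_0+\dv G)\in\cY$, with the corresponding bound. Indeed, $\Lambda\ge|\omega|$ and $\Lambda\ge|k|\jb k$.
\item For $\mu$ in a compact subset of $\CC\setminus\RR$, \eqref{fact} gives
$$
|p_\mu|\ge c(|k|^2+h)(|k|^2+h-1)\ge c\Lambda^2 .
$$
By \eqref{inv}, $L_\mu:\cX\to\cY$ is then an isomorphism, with uniform bounds.
\end{enumerate}

\begin{lemma}\label{l:step}
For every compact set $\mathcal K\subset\CC\setminus\RR$ there is $\delta>0$ with the following property. Let $\mu\in\mathcal K$, and let $W'\in\cX$ solve $\cE_\mu(W')=0$ outside a ball. Then there is a holomorphic family $W'_z\in\cX$, $|z|<\delta$, such that $W'_z(x,t)=W'(e^zx,t)$ for real $z$ and all $X$ outside a fixed larger ball.
\end{lemma}
\begin{proof}
For $R\ge1$ consider the change of variables
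$$
x=\Phi_z(y,t)=y+(e^z-1)\chi_{2R}(y,t)\,y,\qquad y\in\RR^d .
$$
All derivatives of positive order of $\Phi_z-y$ are $O(|z|)$, uniformly in $R$. For small real $z$ the map $(y,t)\mapsto(\Phi_z,t)$ is a diffeomorphism of $\RR^{d+1}$. It is the identity on the ball of radius $2R$, and the dilation by $e^z$ outside the ball of radius $4R$.

Put $A=(\partial_y\Phi_z)^{-1}$ and $I=\det\partial_y\Phi_z$. In the first line of \eqref{hyd} substitute $A^T\nabla_y$ for $\nabla$, and $\partial_t-(A\,\partial_t\Phi_z)\cdot\nabla_y$ for $\partial_t$. The second line, after the same substitution and multiplication by $I$, is
$$
\partial_t(I\eta)+\dv_y\Big[IA\big(\mu(1+2\eta)A^T\nabla_y\varphi-\eta\,\partial_t\Phi_z\big)\Big].
$$
These two expressions define a map $\cF(z,W)$, also for complex $z$. By properties 1 and 3, $\cF$ is holomorphic and bounded from a ball of $\CC\times\cX$ into $\cY$. The radius and the bound do not depend on $R$ or on $\mu\in\mathcal K$. Moreover $\cF(z,0)=0$, and the differential of $\cF$ in $W$ at $(0,0)$ is $L_\mu$.

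By Cauchy's estimates and property 4, there is $\delta>0$, independent of $R$, $\mu$ and $W'$, such that
$$
W\mapsto W-L_\mu^{-1}\big(\cF(z,W)-F\big)
$$
is a contraction of the ball $\|W\|_{\cX}\le\delta$ into itself whenever $|z|<\delta$ and $\|L_\mu^{-1}F\|_{\cX}\le\delta/2$. Its fixed point is holomorphic in $z$.

Take $F=\cE_\mu(\chi_RW')$. For large $R$, this function is supported in $|X|\le2R$, and it is small in $\cY$ by property 2. Let $W'_z$ be the corresponding fixed point. For real $z$, the function $(\chi_RW')(\Phi_z(y,t),t)$ also solves $\cF(z,W)=F$, because the change of variables is the identity on the support of $F$. Its norm is at most $C\|\chi_RW'\|_{\cX}\le\delta$. By uniqueness it equals $W'_z$.
\end{proof}

We return to the pair $W=(\eta,\varphi)$ associated with $u$.

\begin{lemma}\label{l:wide}
There are an open rectangle $\Omega\supset[-i\pi/4,i\pi/4]$ and a holomorphic family $W_z=(\eta_z,\varphi_z)\in\cX$, $z\in\Omega$, such that the following identities hold outside a fixed ball:
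\begin{gather}
W_z(x,t)=W(e^zx,t)\quad\text{for real }z,\label{real}\\
\cE_{e^{-2z}}(W_z)=0,\qquad W_{z+s}(x,t)=W_z(e^sx,t)\quad\text{for small real }s.\label{cov}
\end{gather}
Moreover, the space-time vector field $\big(e^{-2z}(1+2\eta_z)\nabla\varphi_z,\ \eta_z\big)$ has zero flux through every sufficiently large sphere.
\end{lemma}
\begin{proof}
Suppose that a holomorphic family on a rectangle containing $0$ satisfies \eqref{real}. Shrink the rectangle slightly. By compactness, $\eta_z$ is then uniformly small outside a ball. The identities \eqref{cov} hold for real $z$ and are holomorphic in $z$ at each point $X$, so they hold for all $z$. The flux is also holomorphic in $z$. For real $z$ it is the flux of $\big(e^{-z}j(e^zx,t),\eta(e^zx,t)\big)$, which vanishes by \eqref{mass}. So it suffices to construct a family satisfying \eqref{real}.

Near $z=0$ we use Lemma~\ref{l:small}. For large $R$, the pair $(w_1,w_2)=\chi_Rv_z$ is uniformly small, and we take
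$$
\eta_z=w_1+\tfrac12(w_1^2+w_2^2),\qquad\varphi_z=\arctan\frac{w_2}{1+w_1}.
$$
This gives a family near a segment $[0,i\alpha_0]$, with $0<\alpha_0<\pi/4$.

Let $\delta$ be given by Lemma~\ref{l:step} for $\mathcal K=\{e^{-2i\alpha}:\alpha_0\le\alpha\le\pi/4\}$. Suppose that the family is defined near $[0,i\alpha]$, where $\alpha_0\le\alpha<\pi/4$. Apply Lemma~\ref{l:step} to $W'=W_{i\alpha}$. By \eqref{cov}, outside a ball $W'_s=W_{i\alpha+s}$ for small real $s$, hence wherever both sides are defined. After multiplication by $\chi_R$ with $R$ large, the two families agree on all of $\RR^{d+1}$. Together they give a family near $[0,i(\alpha+\delta/2)]$.

In finitely many steps we reach $i\pi/4$. The same argument reaches $-i\pi/4$.
\end{proof}

\section{Damping of the Fourier modes}\label{sec:damp}

\subsection{Norms and convolution estimates}

Let $\ell=d+2$. For a function $E(k,t)\ge0$ on $\RR^d\times[0,\infty)$ put
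$$
\cN[E]=\|\jb k^{\ell+1}E\|_{L^3_tL^2_k}+\|\jb k^{\ell}E\|_{L^\infty_tL^2_k}.
$$
Since $\ell-2>d/2$, we have $\|\jb k^2E\|_{L^\infty_tL^1_k}\le C\cN[E]$.

Let $E=w|\tilde U|$, where the weight $w\ge1$ satisfies $w(k+k',t)\le w(k,t)w(k',t)$. Suppose that $\cN[E]$ is small. Expanding the function $Q$ of \eqref{quad} in a power series, we get
$$
w\,|\widetilde{Q(U)}|\le G:=\sum_{n\ge2}C^nE^{*n},
$$
where $E^{*n}$ is the convolution power in $k$. Young's inequality gives
\begin{align}
\|G\|_{L^{3/2}_tL^\infty_k}+\|\jb k^2G\|_{L^3_tL^2_k}&\le C\cN[E]\,\|E\|_{L^3_tL^2_k},\label{G1}\\
\|\jb k^{\ell+1}G\|_{L^3_tL^2_k}&\le C\cN[E]^2 .\label{G2}
\end{align}
The constants do not depend on $w$.

For $c>0$ and $\tau\ge0$,
\begin{equation}\label{ker}
\big\||k|e^{-c|k|^3\tau}\big\|_{L^2(|k|\le1)}\le C(1+\tau)^{-(d+2)/6}\le C(1+\tau)^{-2/3}.
\end{equation}
Convolution with $(1+|t|)^{-2/3}$ maps $L^{3/2}(\RR)$ into $L^3$ by the Hardy--Littlewood--Sobolev inequality, and into $L^\infty$ by H\"older's inequality. Therefore
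\begin{equation}\label{hls}
\Big\|\int_0^\infty|k|e^{-c|k|^3|t-s|}G(k,s)\,ds\Big\|_{(L^3_t\cap L^\infty_t)L^2(|k|\le1)}\le C\|G\|_{L^{3/2}_tL^\infty_k}.
\end{equation}

\begin{remark}
The last inequality in \eqref{ker} requires $d\ge2$. For $d=1$ the exponent is $1/2$ and the argument breaks down, in agreement with the existence of \eqref{per}.
\end{remark}

We also write the system $\cE_\mu(W)=F$ as an ordinary differential equation for each $k$. Put $\xi=(\jb k\tilde\eta,\,|k|\tilde\varphi)$, where the second entry stands for $-ik\cdot\widetilde{\nabla\varphi}/|k|$. Then $|\xi|=|\tilde U|$, and \eqref{quad} gives
\begin{equation}\label{ode}
\xi_t=\cA\xi+\rho+\big(\jb k\tilde F_2,\,-|k|\tilde F_1\big),\qquad|\rho|\le C|k|\jb k\,|\widetilde{Q(U)}|,
\end{equation}
where
$$
\cA=\begin{pmatrix}0&\mu|k|\jb k\\ |k|(1-\mu|k|^2)/\jb k&0\end{pmatrix},\qquad\cA^2=\sigma^2,\quad\sigma^2=\mu|k|^2(1-\mu|k|^2).
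$$

\subsection{The rotated equation}

In this subsection $z=i\pi/4$, so that $\mu=-i$. We write $U_*=(\eta_z,\nabla\eta_z,\nabla\varphi_z)$. Now $\sigma^2=|k|^4-i|k|^2$. The root with positive real part satisfies $2(\Re\sigma)^2=|\sigma|^2+|k|^4\ge|k|^2\jb k^2$, and hence
\begin{equation}\label{gap}
\Re\sigma\ge\frac{|k|}{\sqrt2}+\nu,\qquad\nu=\frac{|k|^3}{3\jb k}.
\end{equation}
Since $|\sigma|\simeq|k|\jb k$, the spectral projections $P_\pm=\frac12(1\pm\cA/\sigma)$ are uniformly bounded.

\begin{lemma}\label{l:rot}
As $T\to+\infty$, $\ \cN\big[e^{|k|t/\sqrt2}\,|\tilde U_*(k,T+t)|\big]\to0$.
\end{lemma}
\begin{proof}
Multiplying $W_z$ by $\chi_R$, we may assume that $\eta_z$ is small everywhere. Then $F=\cE_\mu(W_z)$ is continuous and compactly supported. By the flux statement of Lemma~\ref{l:wide}, $\int F_2\,dX=0$. We have $U_*\in H^{d+4}(\RR^{d+1})$. Consequently $Q(U_*)\in L^1(\RR^{d+1})$, and the function $t\mapsto\|U_*(\cdot,t)\|_{H^{\ell+1}}$ is bounded, is square integrable and tends to zero at infinity.

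Let $\rho'$ be the whole inhomogeneous term of \eqref{ode}. For almost every $k$, the function $\xi(k,\cdot)$ is square integrable, so
\begin{equation}\label{green}
\xi(k,t)=\int_{-\infty}^te^{-\sigma(t-s)}P_-\rho'\,ds-\int_t^\infty e^{-\sigma(s-t)}P_+\rho'\,ds .
\end{equation}
Let $|k|\le1$, and let $t>0$ lie beyond the support of $F$. The contributions of $\rho$ and $F_1$ to \eqref{green} are $O(|k|)$, uniformly in $t$. So is the contribution of $F_2$, because
$$
\int e^{\sigma s-ik\cdot x}F_2(x,s)\,dx\,ds=\int(e^{\sigma s-ik\cdot x}-1)F_2(x,s)\,dx\,ds=O(|k|).
$$
Thus $|\xi(k,t)|\le C|k|$ for $|k|\le1$ and large $t$. Splitting the $k$ integral at a small radius, we conclude that
$$
\varepsilon(T):=\big\||k|^{-1}\xi(\cdot,T)\big\|_{L^2(|k|\le1)}+\big\|\jb k^{\ell+1}\xi(\cdot,T)\big\|_{L^2}\to0 .
$$

For $K\ge0$ put
$$
w_K=\exp\min\big(|k|t/\sqrt2,\,K\big),\qquad E_K=w_K\,|\xi(k,T+t)|.
$$
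The weight $w_K$ is bounded and submultiplicative in $k$. It is nondecreasing in $t$, and $w_K(k,t)\le e^{|k|(t-s)/\sqrt2}w_K(k,s)$ for $s\le t$. The part of the first integral in \eqref{green} over $s<T$ equals $e^{-\sigma(t-T)}P_-\xi(k,T)$. Hence, as long as $\cN[E_K]$ is small, \eqref{gap} gives
\begin{equation}\label{duh}
E_K(k,t)\le Ce^{-\nu t}|\xi(k,T)|+C|k|\jb k\int_0^\infty e^{-\nu|t-s|}G(k,s)\,ds .
\end{equation}

We have $\|e^{-\nu t}\|_{L^3_t}\le\nu^{-1/3}\le C\max(1,|k|^{-1})$. By Minkowski's inequality, the $\cN$ norm of the first term in \eqref{duh} is at most $C\varepsilon(T)$.

For $|k|\le1$, the second term is bounded by \eqref{hls} and \eqref{G1}.

For $|k|\ge1$ we have $|k|\jb k\le6\nu$. We use de Simon's theorem \cite{dS}: if $B\ge0$ is a self-adjoint operator on a Hilbert space $H$, then $G\mapsto\int_0^tBe^{-(t-s)B}G(s)\,ds$ is bounded on $L^a(0,\infty;H)$ for $1<a<\infty$. Apply this statement and its dual with $B=\nu$. This bounds the first part of the $\cN$ norm by $C\|\jb k^{\ell+1}G\|_{L^3_tL^2_k}$. The second part has the same bound by H\"older's inequality, since $\jb k^{-1}\nu e^{-\nu\tau}\le C\tau^{-1/2}e^{-c\tau}\in L^{3/2}(0,\infty)$.

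Using \eqref{G2}, we obtain constants $c_0,C_0$, independent of $K$ and $T$, such that
$$
\cN[E_K]\le c_0\quad\Longrightarrow\quad\cN[E_K]\le C_0\varepsilon(T)+C_0\cN[E_K]^2 .
$$
The quantity $\cN[E_K]$ is finite and continuous in $K$, and $\cN[E_0]\to0$ as $T\to\infty$. So for large $T$ we have $\cN[E_K]\le2C_0\varepsilon(T)$ for all $K$. It remains to let $K\to\infty$.
\end{proof}

\subsection{Return to the real equation}

Now let $U=(\eta,\nabla\eta,\nabla\varphi)$ be associated with the original solution.

\begin{lemma}\label{l:three}
As $T\to+\infty$, $\ \cN\big[e^{|k|t}\,|\tilde U(k,T+t)|\big]\to0$.
\end{lemma}
\begin{proof}
Let $T$ exceed the radius of the ball in Lemma~\ref{l:wide}, and fix $t\ge0$. Put
$$
V_z=(\eta_z,\ e^{-z}\nabla\eta_z,\ e^{-z}\nabla\varphi_z)(\cdot,T+t).
$$
This is a holomorphic function of $z\in\Omega$ with values in $L^2(\RR^d)$. By \eqref{real} and \eqref{cov}, $V_0=U(\cdot,T+t)$, $V_{\bar z}=\overline{V_z}$, and $V_{z+s}(x)=V_z(e^sx)$ for small real $s$.

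For $n\in\{\ell,\ell+1\}$ and $\delta>0$ define
$$
H_z(k)=e^{dz/2}\,b(e^{-z}|k|)\,\tilde V_z(k),\qquad b(\lambda)=(1+\lambda)^n\exp\big(t\lambda-\delta\lambda^{3/2}\big).
$$
The function $b$ is bounded on every closed subsector of $|\arg\lambda|<\pi/3$. So $H_z$ is holomorphic near $[-i\pi/4,i\pi/4]$, with values in $L^2(\RR^d)$.

For small real $s$ we have $H_{z+s}(k)=e^{-ds/2}H_z(e^{-s}k)$. Hence the subharmonic function $\|H_z\|_{L^2}$ depends only on $\Im z$, and it is therefore convex in $\Im z$. In particular $\|H_0\|\le\max_\pm\|H_{\pm i\pi/4}\|$.

At the two endpoints, $|b(e^{\mp i\pi/4}|k|)|\le(1+|k|)^ne^{|k|t/\sqrt2}$. Letting $\delta\to0$, we obtain
$$
\big\|\jb k^ne^{|k|t}\tilde U(\cdot,T+t)\big\|_{L^2}\le C\big\|\jb k^ne^{|k|t/\sqrt2}\tilde U_*(\cdot,T+t)\big\|_{L^2},
$$
with $C$ independent of $t$ and $T$. The claim follows from Lemma~\ref{l:rot}.
\end{proof}

\begin{lemma}\label{l:zero}
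The solution is $u\equiv1$.
\end{lemma}
\begin{proof}
For large times \eqref{ode} holds with $\mu=1$, $F=0$ and $\sigma^2=|k|^2-|k|^4$. We claim that
\begin{equation}\label{back}
e^{-|k|\tau}\|e^{-\tau\cA}\|\le Ce^{-c\tau\min(|k|^3,1)},\qquad\tau\ge0 .
\end{equation}
Indeed, $e^{-\tau\cA}=\cosh\sigma\tau-\cA\,\sigma^{-1}\sinh\sigma\tau$, and there are three cases.
\begin{itemize}
\item For $|k|\le\frac12$ we have $\|\cA\|\le C\sigma$ and $|k|-\sigma\ge|k|^3/2$.
\item For $\frac12\le|k|\le2$ we have $\|e^{-\tau\cA}\|\le C(1+\tau)e^{\tau\Re\sigma}$ and $0\le\Re\sigma\le\frac{\sqrt3}2|k|$.
\item For $|k|\ge2$ the number $\sigma$ is imaginary and $\|\cA\|\le C|\sigma|$.
\end{itemize}

Put $E=e^{|k|t}|\xi(k,T+t)|$, with $T$ so large that $\cN[E]$ is small. Integrate \eqref{ode} backwards from $T+t'$ to $T+t$, and multiply by $e^{|k|t}$. By \eqref{back}, the boundary term is at most $CE(k,t')$. Since $E\in L^3_tL^2_k$, it tends to zero in $L^2_k$ along a sequence $t'\to\infty$. We obtain an inequality with no free term:
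$$
E(k,t)\le C|k|\jb k\int_t^\infty e^{-c(s-t)\min(|k|^3,1)}G(k,s)\,ds .
$$
Use \eqref{hls} for $|k|\le1$, Young's inequality in $t$ for $|k|\ge1$, and then \eqref{G1}. The result is
$$
\|E\|_{L^3_tL^2_k}\le C\cN[E]\,\|E\|_{L^3_tL^2_k},
$$
with $C$ independent of $T$. By Lemma~\ref{l:three}, $C\cN[E]<1$ for large $T$. Hence $E=0$.

Thus $\eta=0$ and $\nabla\varphi=0$ for $t\ge T$. Then \eqref{hyd} gives $\varphi_t=0$, so $u=1$ for $t\ge T$.

Finally, by Lemma~\ref{l:con}, $v=u-1$ belongs to every Sobolev space on $\RR^{d+1}$. It satisfies $|iv_t+\Delta v|\le C|v|$, and therefore
$$
\Big|\frac d{dt}\|v(\cdot,t)\|_{L^2}^2\Big|\le C\|v(\cdot,t)\|_{L^2}^2 .
$$
Gronwall's inequality gives $v=0$ for all $t$.
\end{proof}

\section{The hyperbolic equations}\label{sec:hyp}

Deep water waves, and optical pulses in media with normal dispersion, are described by equations of the form
\begin{equation}\label{hnls}
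iu_t+\sum_{l=1}^d\epsilon_l\partial_l^2u+f(|u|^2)u=0,\qquad\epsilon_l=\pm1,
\end{equation}
in which both signs occur. For these equations the conservation of momentum is enough.

\begin{lemma}\label{l:hyp}
Let $f$ be smooth and real, with $f(1)=0$. If a smooth solution of \eqref{hnls} satisfies the bound in \eqref{loc} with $\gamma\ge(d+1)/2$, then it is constant.
\end{lemma}
\begin{proof}
Let $P'(s)=sf'(s)$. A direct calculation gives, for $j_l=\Im(\bar u\partial_lu)$,
\begin{equation}\label{mom}
\partial_tj_l=\partial_l\Big(\tfrac12\sum_n\epsilon_n\partial_n^2|u|^2+P(|u|^2)\Big)-2\sum_n\epsilon_n\partial_n\Re(\partial_l\bar u\,\partial_nu).
\end{equation}
Suppose that $\epsilon_1=1$ and $\epsilon_2=-1$. Put $\psi=x_1x_2(1-\chi_R)$ and $b=(\partial_2\psi,-\partial_1\psi,0,\dots,0)$. The field $b$ has compact support, satisfies $\dv b=0$, and has first derivatives bounded uniformly in $R$. For $|X|\le R$ it equals $(x_1,-x_2,0,\dots,0)$.

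Multiply \eqref{mom} by $b_l$, sum over $l$ and integrate. The gradient term drops out, and we get
$$
2\sum_{l,n}\epsilon_n\int\partial_nb_l\,\Re(\partial_l\bar u\,\partial_nu)\,dX=-\int j\cdot\partial_tb\,dX .
$$
The field $\partial_tb$ is supported in the shell $R\le|X|\le2R$. For large $R$ we have $j=(1+2\eta)\nabla\varphi$ there, with $\varphi$ single valued, and $\int\nabla\varphi\cdot\partial_tb\,dX=0$. On $|X|\le R$ the integrand on the left is $2(|\partial_1u|^2+|\partial_2u|^2)$.

Every index can be paired with an index of the opposite sign. Summing over such pairs, we obtain
$$
\int_{|X|\le R}|\nabla u|^2\,dX\le C\int_{R\le|X|\le2R}\big(|\nabla u|^2+|\eta||\nabla u|\big)\,dX .
$$
Since $\gamma\ge(d+1)/2$, the $L^2$ norms of $\eta$ and $\nabla u$ on the shell are bounded uniformly in $R$. So $\nabla u\in L^2(\RR^{d+1})$, and then the right side tends to zero as $R\to\infty$. Hence $\nabla u=0$. By \eqref{loc}, $|u|=1$, and \eqref{hnls} gives $u_t=0$.
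\end{proof}

\section{Summary of the results}\label{sec:sum}

Lemmas~\ref{l:zero} and~\ref{l:hyp}, together with the normalization of the phase made in Section~\ref{sec:pb}, prove the following statement.

\begin{theorem}
Let $d\ge2$, and let $f:[0,\infty)\to\RR$ be real analytic, with $f(1)=0$ and $f'(1)>0$. Let $u$ be a smooth function on $\RR^d\times\RR$, with all derivatives bounded, such that
$$
\big||u|^2-1\big|+|\nabla u|\le C\,(1+|x|+|t|)^{-\gamma}.
$$
Assume one of the following:
\begin{enumerate}
\item $u$ solves the elliptic NLS equation \eqref{nls}, and $\gamma>d/2$;
\item $u$ solves a hyperbolic NLS equation \eqref{hnls}, and $\gamma\ge(d+1)/2$.
\end{enumerate}
Then $u$ is a constant of modulus one.

In particular, the elliptic NLS equation has no fully localized RW in any dimension $d\ge2$. In $2+1$ and $3+1$ dimensions, neither the elliptic nor the hyperbolic equation has a RW which decays as fast as the Peregrine solution ($\gamma=2$).
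\end{theorem}

\begin{remark}
The theorem applies to the cubic, cubic-quintic and saturable nonlinearities, on every unstable plane wave. It concerns exact solutions with the stated decay. It does not exclude high peaks accompanied by radiation, nor solutions with slower decay, and it does not cover nonlocal models such as the Davey--Stewartson equations.
\end{remark}

\end{document}
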